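# A short proof of the MSO limit laws for addable classes of graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dawar and Kopczyński proved that monadic second-order logic (MSO) has a convergence law on every smooth addable class of graphs, and a zero-one law on the connected graphs of every small addable class. We give a short, self-contained proof of both laws and of the accompanying gap in the set of limiting probabilities. It uses one pigeonhole argument about types and two counting inequalities. It needs neither a Poisson limit theorem nor any earlier result on random graphs.

## 1. The theorem

Graphs are finite and simple. A class $\mathcal G$ of graphs is closed under isomorphism, and contains the null graph and at least one other graph. The null graph does not count as connected. The class is *addable* if

- a graph lies in $\mathcal G$ exactly when all its components do, and
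- $\mathcal G$ is closed under adding an edge between two distinct components.

Let $n!\,g_n$ be the number of graphs of $\mathcal G$ on $[n]=\{1,\dots,n\}$, and let $n!\,c_n$ be the number of connected ones. Let $R_n$ and $R_n^{\mathrm c}$ be uniformly random members of these two sets. Limits are taken over those $n$ for which the relevant set is nonempty.

The class is *small* if $g_n\le d^n$ for some constant $d$. It is *smooth* if $g_n/g_{n-1}$ tends to a finite limit. Smooth classes are small.

Put $G(x)=\sum g_nx^n$ and $C(x)=\sum c_nx^n$. For an addable class, the exponential formula [FS, Chapter II] gives $G=e^{C}$. Hence $G$ and $C$ have the same radius of convergence $\rho$, which is positive if the class is small. We write $\sqcup$ for disjoint union.

**Theorem.** *Let $\mathcal G$ be a small addable class and $\varphi$ an MSO sentence. There is a connected graph $U\in\mathcal G$ for which the following hold.*

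**(a)** *$\Pr(R_n^{\mathrm c}\models\varphi)$ tends to $1$ if $U\models\varphi$, and to $0$ otherwise.*

**(b)** *If $\mathcal G$ is smooth, then*
$$\lim_{n\to\infty}\Pr(R_n\models\varphi)=\frac1{G(\rho)}\sum_{k:\,g_k>0}g_k\rho^k\,\Pr(U\sqcup R_k\models\varphi).$$

**(c)** *If $\mathcal G$ is smooth, then $\Pr(R_n\text{ is connected})$ tends to $p=1/G(\rho)\ge e^{-1/2}$, and the limit in (b) lies in $[0,1-p]\cup[p,1]$.*

Every proper minor-closed addable class is smooth [McD09]. So the hypotheses hold for planar graphs, for graphs of tree-width at most $k$ with $k\ge1$, and for $K_k$-minor-free graphs with $k\ge3$.

### Previous proofs

McColm [McC] proved the zero-one law for trees. Heinig, Müller, Noy and Taraz [HMNT] proved both laws and the gap for proper minor-closed addable classes. Independently, Dawar and Kopczyński [DK, Theorems 5.3, 6.6 and 6.7] proved them in the generality above. The value of the limit is expressed in [HMNT] through the Boltzmann–Poisson distribution.

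Both [HMNT] and [DK] build on a substantial theory of random graphs. The proof in [HMNT] relies on McDiarmid's results [McD09], including the Boltzmann–Poisson limit of the graph outside the largest component. The proof in [DK] uses three theorems of McDiarmid, Steger and Welsh [MSW]: the pendant appearance theorem, the giant component theorem and the Poisson law for small components. It then passes from isomorphism types of components to logical types, and from these to "profiles". It also cites the connectivity bound $e^{-1/2}-o(1)$ of Chapuy and Perarnau [CP], although a weaker bound from [MSW] suffices for everything except the constant in (c).

### What is new

The theorem is known. The contribution is the proof, which is simpler in three places.

1. **A contraction replaces the Poisson theory.** One inequality, Lemma 3, gives both the giant component and the bound $G(\rho)\le\sqrt e$. Because $\sqrt e<2$, the mere fact that probabilities sum to $1$ forces the probability of connectedness to converge. We never count components of a given type, so no moments, asymptotic independence or profiles are needed. The constant $e^{-1/2}$ is a by-product.

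2. **One injection replaces the appearance theorem.** For the convergence law it is enough to attach a single pendant graph (Lemma 4 with $j=1$). For classes that are only small, we sum the same inequality with the binomial theorem.

3. **Two typical graphs are compared by joining them with an edge.** Each absorbs the other, so they agree on $\varphi$ (Lemma 2). This needs no games or composition lemmas for rooted sums. It also avoids choosing a representative in $\mathcal G$ for the graph left after deleting a pendant subgraph, as is done in [DK, Proposition 4.5]. That is useful because addable classes need not be closed under deleting bridges.

Several ingredients are borrowed, though all are proved below. The types in Lemma 1 come from the composition method [She], and their eventual stability under taking copies is in [Com]. A universal pendant graph is McColm's idea. Counting by adding bridges and by attaching copies of a graph follows [MSW]; see [BGR] for the analogue for maps. Inequality (3) is a form of McDiarmid's bound on the expected size of the fragment (see [McD12]). Lemma 3 is a one-sided version of a classical identity for trees, and a related dissymmetry argument appears in [CP]. Section 5 ends with Fekete's supermultiplicativity argument.

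## 2. Logic

A *$k$-marked graph* is a graph with a list of $k$ vertex subsets $X_1,\dots,X_k$, called its marks. In a disjoint union, corresponding marks are united.

**Lemma 1.** *Let $\psi(X_1,\dots,X_k)$ be an MSO formula and $\mathcal D$ a nonempty family of $k$-marked graphs. There is a finite disjoint union $Z$ of copies of members of $\mathcal D$ such that, for every $H\in\mathcal D$ and every $k$-marked graph $K$,*
$$K\sqcup Z\models\psi\iff K\sqcup Z\sqcup H\models\psi .$$

*Proof.* Represent vertices by singleton sets, which are definable from inclusion. We may then assume that $\psi$ is in prenex form, has only set variables, and is built from the atoms "$X\not\subseteq Y$" and "some edge joins $X$ to $Y$".

The *$0$-type* of a marked graph is the set of atoms that its marks satisfy. Its *$(m+1)$-type* is the set of $m$-types obtainable by adding one more mark. By induction on $m$, the set $T_{m,k}$ of $m$-types of $k$-marked graphs is finite, and the $m$-type decides every prenex formula with $m$ quantifiers.

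We prove two claims by induction on $m$, for all $k$ at once.

- The $m$-type of a disjoint union depends only on the $m$-types $s,t$ of its two parts. We denote it by $s+t$. This addition is then commutative and associative.
- There is $q\ge1$ such that $qt=(q+1)t$ for all $t\in T_{m,k}$.

For $m=0$ we have $s+t=s\cup t$, and $q=1$ works. Marking a disjoint union means marking each part, so for $(m+1)$-types
$$s+t=\{\alpha+\beta:\ \alpha\in s,\ \beta\in t\}.$$
In particular, $rt$ is the set of sums of $r$ elements of $t$, with repetitions allowed. Let $q$ work for $T_{m,k+1}$, and put $N=|T_{m,k+1}|$. In a sum of $Nq$ elements, some element occurs at least $q$ times, and adding it once more leaves the sum unchanged. In a sum of $Nq+1$ elements, some element occurs at least $q+1$ times, and one occurrence can be dropped. So $Nq$ works for $T_{m+1,k}$, and the claims follow.

Now let $m$ be the number of quantifiers of $\psi$, and let $q$ work for $T_{m,k}$. For each $m$-type occurring in $\mathcal D$, put into $Z$ exactly $q$ copies of one member of $\mathcal D$ of that type. Then $Z$ and $Z\sqcup H$ have the same $m$-type, and so do their unions with $K$. ∎

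From now on fix $\mathcal G$ and $\varphi$ as in the theorem. To *hang* a rooted graph on a vertex $v$ of another graph is to add a disjoint copy of it and join its root to $v$.

Take fresh set variables $X,Y$, and obtain $\psi(X,Y)$ from $\varphi$ by replacing each adjacency atom $E(x,y)$ with
$$E(x,y)\ \vee\ (x\in X\wedge y\in Y)\ \vee\ (y\in X\wedge x\in Y).$$
For disjoint $X$ and $Y$, this says that $\varphi$ holds once all edges between $X$ and $Y$ are added. Apply Lemma 1 to $\psi$ and the family
$$\mathcal D=\{(H;\emptyset,\{w\}):\ H\in\mathcal G\text{ connected},\ w\in V(H)\}.$$
The components of the resulting $Z$ are rooted connected graphs $Z_1,\dots,Z_r\in\mathcal G$.

Call a vertex $v$ of a graph a *hub* if the graph arises from some graph $K$ containing $v$ by hanging all of $Z_1,\dots,Z_r$ on $v$. Here $K$ is arbitrary. Lemma 1, applied to $(K;\{v\},\emptyset)$, says:

> $(*)$ Hanging a rooted connected member of $\mathcal G$ on a hub does not change the truth value of $\varphi$.

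**Lemma 2.** *If $H,H'\in\mathcal G$ are connected and both have hubs, then $H\sqcup F$ and $H'\sqcup F$ agree on $\varphi$ for every graph $F$.*

*Proof.* In $H\sqcup H'\sqcup F$, join a hub of $H$ to a hub of $H'$. The result arises by hanging $H'$ on a hub of $H\sqcup F$. It also arises by hanging $H$ on a hub of $H'\sqcup F$. Apply $(*)$ twice. ∎

To define $U$, take any rooted connected member of $\mathcal G$ and hang $Z_1,\dots,Z_r$ on its root. Then $U$ is connected, and $U\in\mathcal G$ by addability. Its root is a hub, and remains one when $U$ is hung on another graph. We take the vertex set of $U$ to be $[u]$.

## 3. Two counting inequalities

Put $a_n=nc_n$. Then $A(x)=\sum a_nx^n=xC'(x)$ is the exponential generating function of the rooted connected graphs in $\mathcal G$.

**Lemma 3.** *Coefficient by coefficient, $A^2\le2(A-C)$.*

*Proof.* The number $n!\,[x^n]A^2$ counts ordered pairs of rooted connected graphs in $\mathcal G$ whose vertex sets partition $[n]$. Joining the first root to the second gives a connected graph of $\mathcal G$ with a distinguished oriented bridge, and this map is injective. A connected graph on $[n]$ has at most $n-1$ bridges, since they all lie in any spanning tree. Hence $[x^n]A^2\le2(n-1)c_n=2(a_n-c_n)$. ∎

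For $0<x<\rho$ it follows that $C(x)\le A(x)-A(x)^2/2\le1/2$. Since $C$ is nonconstant and has nonnegative coefficients, $\rho$ is finite. Letting $x$ increase to $\rho$ gives
$$C(\rho)\le\tfrac12,\qquad G(\rho)\le\sqrt e<2.\tag{1}$$

Let $n!\,b_n$ be the number of connected graphs of $\mathcal G$ on $[n]$ that have no hub.

**Lemma 4.** *For $n>u$ and $0\le j\le n$,*
$$\binom nj\frac{b_n}{u!^{\,j}}\le c_{n+ju}.$$

*Proof.* Split $[n+ju]$ into a set of size $n$ followed by $j$ sets of size $u$. On the first set choose a connected graph $B\in\mathcal G$ with no hub, and choose vertices $v_1<\dots<v_j$ of $B$. Copy $U$ onto the $i$th set of size $u$ by the increasing bijection, and hang this copy on $v_i$. The result is a connected graph in $\mathcal G$, and the number of choices is
$$\frac{(n+ju)!}{n!\,u!^{\,j}}\cdot n!\,b_n\cdot\binom nj .$$
It remains to show that the result determines the choices.

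Call an edge of the result *special* if it is a bridge and one of its two sides, rooted at its end of that edge, is isomorphic to $U$. The $j$ joining edges are special. No other edge is:

- A bridge inside a hung copy has one side with fewer than $u$ vertices. Its other side contains $B$, so it has more than $u$ vertices.
- Suppose an edge of $B$ were special. Each hung copy lies on the same side as its $v_i$, and together they have $u+1$ vertices. So the side isomorphic to $U$ lies wholly in $B$, and its root is a hub of $B$. This is a contradiction.

Deleting the special edges therefore recovers $B$, as the only component with more than $u$ vertices. The special edges then identify the $v_i$ and their sets of size $u$. ∎

## 4. The convergence law: proof of (b) and (c)

Suppose that $\mathcal G$ is smooth. By the ratio test, $g_{n-1}/g_n\to\rho$. Let $p_n=c_n/g_n$ be the probability that $R_n$ is connected, and put
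$$w_k=g_k\rho^k,\qquad W=\sum_{k\ge0}w_k=G(\rho).$$
Then $w_0=1$, and $1\le W<2$ by (1).

**The component of vertex 1.** Let $L_n$ be the number of vertices of $R_n$ outside the component of vertex $1$. Choosing these vertices, the component and the remaining graph gives, for $0\le k<n$,
$$\Pr(L_n=k)=\binom{n-1}{k}\frac{(n-k)!\,c_{n-k}\;k!\,g_k}{n!\,g_n}=\frac{a_{n-k}\,g_k}{n\,g_n}.\tag{2}$$
From $G=e^C$ we get $xG'=AG$. So Lemma 3 yields
$$\mathbb E L_n=\frac{[x^n]\,(A\cdot xG')}{[x^n]\,(xG')}=\frac{[x^n]\,A^2G}{[x^n]\,AG}\le2.\tag{3}$$
In particular $\Pr(L_n>N)\le2/N$ for every $N\ge1$. For fixed $k$, smoothness and (2) give
$$\Pr(L_n=k)=w_k\,p_{n-k}+o(1).\tag{4}$$

**The contraction.** Put $\delta_n=p_n-1/W$ and $\delta=\limsup|\delta_n|\le1$. Fix $N$, sum (4) over $k\le N$, and subtract $\sum_{k\le N}w_k/W$. This gives
$$\sum_{k=0}^N w_k\,\delta_{n-k}=\frac1W\sum_{k>N}w_k-\Pr(L_n>N)+o(1).$$
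The term with $k=0$ is $\delta_n$, and the other weights sum to at most $W-1$. Hence
$$\delta\le(W-1)\,\delta+\frac1W\sum_{k>N}w_k+\frac2N .$$
Letting $N\to\infty$ gives $\delta\le(W-1)\delta$. Since $W-1<1$, we have $\delta=0$. Thus
$$p_n\to\frac1W,\qquad\Pr(L_n=k)\to\frac{w_k}{W}.\tag{5}$$

**Hubs are typical.** By (5), $c_n\sim g_n/W$, so $c_{n+u}/c_n\to\rho^{-u}$. Lemma 4 with $j=1$ now gives
$$\frac{b_n}{c_n}\le\frac{u!}{n}\cdot\frac{c_{n+u}}{c_n}\to0.$$

**Conclusion.** Fix $k$ with $g_k>0$, and condition on $L_n=k$. Up to relabelling, the component of vertex $1$ is distributed as $R^{\mathrm c}_{n-k}$ and the rest of the graph as $R_k$. The component has a hub with probability $1-b_{n-k}/c_{n-k}\to1$. When it does, Lemma 2 lets us replace it by $U$. Therefore
$$\Pr(R_n\models\varphi\text{ and }L_n=k)\to\frac{w_k}{W}\,\Pr(U\sqcup R_k\models\varphi).$$
Values of $k$ with $g_k=0$ do not occur, by (2). Summing over $k\le N$, using $\Pr(L_n>N)\le2/N$, and letting $N\to\infty$ proves (b).

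By (5) and (1), $p_n\to p=1/W\ge e^{-1/2}$. In (b), the term $k=0$ contributes $p$ if $U\models\varphi$ and $0$ otherwise. The remaining terms contribute between $0$ and $1-p$. This proves (c). ∎

## 5. The zero-one law: proof of (a)

Now assume only that $\mathcal G$ is small and addable. By Lemma 2 with $F$ the null graph, every connected member of $\mathcal G$ with a hub agrees with $U$ on $\varphi$. So it suffices to show that $b_n/c_n\to0$.

Put $\sigma=\rho\,(1+\rho^u/u!)>\rho$. Multiply the inequality of Lemma 4 by $\rho^{n+ju}$ and sum over $j$. By the binomial theorem and (1),
$$b_n\sigma^n\le C(\rho)\le\tfrac12\qquad(n>u).$$

Fix $\tau$ with $\rho<\tau<\sigma$, and put $d_n=a_n\tau^n/2$. Lemma 3 gives $a_na_\ell\le2a_{n+\ell}$, that is, $d_nd_\ell\le d_{n+\ell}$. Since $\tau>\rho$, the sequence $(d_n)$ is unbounded, so we can fix $\ell$ with $d_\ell\ge1$. Then $(d_n)$ is nondecreasing along each of the $\ell$ residue classes modulo $\ell$. Its nonzero terms are therefore bounded below by some $\varepsilon>0$. For $n>u$ with $c_n>0$ we obtain
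$$\frac{b_n}{c_n}=\frac{n\,b_n\tau^n}{2d_n}\le\frac{n}{4\varepsilon}\Bigl(\frac\tau\sigma\Bigr)^n\to0 .$$
This proves (a). ∎

## References

[BGR] E. A. Bender, Z.-C. Gao and L. B. Richmond, Submaps of maps I: General 0–1 laws, *J. Combin. Theory Ser. B* 55 (1992), 104–117.

[Com] K. J. Compton, A logical approach to asymptotic combinatorics II: Monadic second-order properties, *J. Combin. Theory Ser. A* 50 (1989), 110–131.

[CP] G. Chapuy and G. Perarnau, Connectivity in bridge-addable graph classes: the McDiarmid–Steger–Welsh conjecture, *J. Combin. Theory Ser. B* 136 (2019), 44–71. arXiv:1504.06344.

[DK] A. Dawar and E. Kopczyński, Logical properties of random graphs from small addable classes, *Log. Methods Comput. Sci.* 15(3) (2019), paper 4. arXiv:1707.02081.

[FS] P. Flajolet and R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press, 2009.

[HMNT] P. Heinig, T. Müller, M. Noy and A. Taraz, Logical limit laws for minor-closed classes of graphs, *J. Combin. Theory Ser. B* 130 (2018), 158–206. arXiv:1401.7021.

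[McC] G. L. McColm, MSO zero-one laws on random labelled acyclic graphs, *Discrete Math.* 254 (2002), 331–347.

[McD09] C. McDiarmid, Random graphs from a minor-closed class, *Combin. Probab. Comput.* 18 (2009), 583–599.

[McD12] C. McDiarmid, Connectivity for random graphs from a weighted bridge-addable class, arXiv:1203.3398 (2012).

[MSW] C. McDiarmid, A. Steger and D. J. A. Welsh, Random graphs from planar and other addable classes, in *Topics in Discrete Mathematics*, Springer, 2006, 231–246.

[She] S. Shelah, The monadic theory of order, *Ann. of Math.* 102 (1975), 379–419.
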